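# A short proof of gradient continuity for the parabolic (1,p)-Laplace equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsubouchi proved that weak solutions of $\partial_tu-\Delta_1u-\Delta_pu=f$, and of its anisotropic versions, have a continuous spatial gradient when $p>2n/(n+2)$ and $f\in L^q$ with $q>n+2$. We give a short proof under weaker assumptions. One oscillation estimate for directional derivatives yields both the boundedness and the continuity of the gradient. One application of Fenchel's inequality gives the convergence of the regularized solutions. The only regularity theory we quote is the classical theory of uniformly parabolic equations.

## 1. Introduction

### The theorem

Let $n\ge2$, let $\Omega\subset\mathbb R^n$ be open, and put $\Omega_T=\Omega\times(0,T)$. Let $E:\mathbb R^n\to\mathbb R$ be convex and of class $C^{1,1}_{\rm loc}$ in $\mathbb R^n\setminus\{0\}$. Assume that for every $\delta>0$ there is $\Lambda_\delta\ge1$ such that
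$$
\Lambda_\delta^{-1}|\xi|^{p-2}I\le D^2E(\xi)\le\Lambda_\delta|\xi|^{p-2}I\qquad\text{for a.e. }|\xi|\ge\delta. \tag{H}
$$

**Theorem 1.** *Let $\frac{2n}{n+2}<p<\infty$, $n+2<q\le\infty$ and $f\in L^q_{\rm loc}(\Omega_T)$. Let $u\in L^\infty_{\rm loc}(0,T;L^2_{\rm loc}(\Omega))$ with $\nabla u\in L^p_{\rm loc}(\Omega_T)$. Suppose that, for some measurable vector field $\sigma$,*
$$
\partial_tu-\operatorname{div}\sigma=f\ \text{ in }\mathcal D'(\Omega_T),\qquad \sigma\in\partial E(\nabla u)\ \text{ a.e.}
$$
*Then $\nabla u$ is continuous in $\Omega_T$, after modification on a null set.*

Here $\sigma\in L^{p'}_{\rm loc}$ automatically, by (3.1) below.

Theorem 1 contains the main theorem of Tsubouchi [T1, Theorem 1.2]. There $E=E_1+E_p$, where both summands are convex and $C^2$ away from the origin, $E_1$ is positively one-homogeneous, and $E_p\in C^1(\mathbb R^n)$ satisfies
$$\lambda_0|\xi|^{p-2}I\le D^2E_p(\xi)\le\Lambda_0|\xi|^{p-2}I.$$
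By homogeneity, $0\le D^2E_1(\xi)\le C|\xi|^{-1}I\le C\delta^{1-p}|\xi|^{p-2}I$ for $|\xi|\ge\delta$, so (H) holds. A weak solution in the sense of [T1] belongs to $C([0,T];L^2)\cap L^p(0,T;W^{1,p})$. Its flux is $\sigma=Z+\nabla E_p(\nabla u)$ with $Z\in\partial E_1(\nabla u)$, so $\sigma\in\partial E(\nabla u)$.

### Previous work

The proof in [T1] first bounds the gradient by Moser iteration. It then proves Hölder continuity of a truncated gradient, using De Giorgi's method in a degenerate regime and freezing of coefficients in a non-degenerate regime. Tsubouchi used the same scheme for subcritical $p$ [T2] and for systems with Uhlenbeck structure [T3]. I know of no other proof of the theorem of [T1].

There is a parallel theory for equations that degenerate on a convex set of gradients; see Colombo–Figalli [CF], Bögelein–Duzaar–Giova–Passarelli di Napoli [BDGP], and Strunk [S]. The closest in method is [S], which uses directional derivatives and, following Kuusi–Mingione [KM], a De Giorgi lower bound in the non-degenerate regime. It assumes a $C^1$ energy and an a priori bounded gradient, so it does not give Theorem 1.

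### What is new

The contribution is the proof, which simplifies that of [T1] in three ways.

1. **The non-degenerate regime reduces to one energy estimate** (Lemma 2). This replaces the Hessian estimates, Gehring's lemma, the comparison with heat flows and the Campanato iteration of [T1, §§3.3, 6].
2. **The gradient bound needs no further PDE estimate.** It follows by scaling from the oscillation estimate, for all $p$ at once. This replaces the Moser iteration of [T1, §4].
3. **Convergence of the approximations follows from one inequality** (Lemma 5). This replaces the Aubin–Lions compactness, strong convergence of gradients, identification of the flux and uniqueness argument of [T1, §2.2].

In the degenerate regime we quote the linear weak Harnack inequality, where [T1, §5] argues directly.

The proof also removes some hypotheses. It needs no continuity of $D^2E$, no splitting $E=E_1+E_p$, and no condition $f\in L^{p'}(0,T;W^{-1,p'})$.

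Several of the devices are borrowed. The measure alternative for directional derivatives, and the integration by parts that takes a derivative off the flux, come from the $p$-Laplace theory [D1, KM]. Truncated directional derivatives are used as subsolutions in [CF, S], and [S] modifies the energy at infinity in a similar way. Lemma 5 is inspired by the Brezis–Ekeland–Nayroles principle [BE, N]. Section 4 combines intrinsic cylinders [D2] with a standard doubling argument, as in [PQS].

### Notation and classical facts

For $z=(x,t)$ put $Q_r(z)=B_r(x)\times(t-r^2,t]$, and let $Q_r=Q_r(0)$. For functions of $(x,t)$, the symbols $\nabla$ and $D^2$ denote spatial derivatives. The theorem is local, so we assume $q<\infty$. Note that $p>1$. We use three classical facts.

**(F1) Parabolic Sobolev inequality** [D2, Ch. I, Prop. 3.1]. If $w$ is Lipschitz on $Q_1$ and vanishes on the lateral boundary, then
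$$
\|w\|_{L^{2(n+2)/n}(Q_1)}^2\le C(n)\Big(\sup_t\int_{B_1}w^2+\iint_{Q_1}|\nabla w|^2\Big).
$$

**(F2) Weak Harnack inequality.** Let $a$ be a measurable symmetric matrix field on $Q_2$ with $L^{-1}I\le a\le LI$. Let $h\ge0$ be smooth on $\overline{Q_2}$ and satisfy
$$\partial_th-\operatorname{div}(a\nabla h)\ge\operatorname{div}g+g_0$$
weakly. Then for $0<\theta\le\frac12$ and $q>n+2$,
$$
\iint_{B_1\times(-1,-2\theta^2)}h\le C(n,q,L,\theta)\Big(\inf_{Q_\theta}h+\|g\|_{L^q(Q_2)}+\|g_0\|_{L^{q/2}(Q_2)}\Big).
$$
For $g=0$ and $g_0=0$ this is the Moser–Trudinger weak Harnack inequality [M, Tr], which holds for all nonnegative weak supersolutions. For the general case, let $y$ solve $\partial_ty-\operatorname{div}(a\nabla y)=\operatorname{div}g+g_0$ with zero data on the parabolic boundary. Then $\|y\|_\infty\le C(\|g\|_q+\|g_0\|_{q/2})$ by [LSU, Ch. III, §7], and the homogeneous case applies to $h-y+\|y\|_\infty$.

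**(F3) Smooth uniformly parabolic problems.** Let $G\in C^\infty(\mathbb R^n)$ satisfy $cI\le D^2G\le CI$ on $\mathbb R^n$, with $c>0$. Let $Q=B\times(t_1,t_2)$, where $B$ is a ball, and let $U,F\in C^\infty(\overline Q)$. Then $\partial_tw-\operatorname{div}\nabla G(\nabla w)=F$ has a solution $w\in C^\infty(Q)$ with
$$
w-U\in L^2(t_1,t_2;H^1_0(B))\cap H^1(t_1,t_2;H^{-1}(B)),\qquad w(t_1)=U(t_1).
$$
Existence is given by monotone operator theory [L, Ch. 2, §1]. Interior smoothness is the De Giorgi–Nash theorem applied to difference quotients, followed by Schauder theory [LSU, Chs. III–V].

## 2. The oscillation estimate

Fix $L\ge1$ and $\delta\in(0,1)$. In this section all constants depend only on $n,q,L,\delta$. Let $G\in C^\infty(\mathbb R^n)$ satisfy
$$
|\nabla G(\xi)|\le L\ \text{ for }|\xi|\le1,\qquad L^{-1}I\le D^2G(\xi)\le LI\ \text{ for }\delta\le|\xi|\le1. \tag{2.1}
$$
Let $u$ be smooth on $\overline{Q_2}$, with
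$$
\partial_tu-\operatorname{div}\nabla G(\nabla u)=f,\qquad|\nabla u|\le1\ \text{ in }Q_2,\qquad\|f\|_{L^q(Q_2)}\le L. \tag{2.2}
$$
For a unit vector $e\in\mathbb R^n$ put $v=\partial_eu$, and write $\sigma=\nabla G(\nabla u)$. Then $|v|\le1$, $|\sigma|\le L$, and
$$
\partial_tv=\operatorname{div}\partial_e\sigma+\partial_ef,\qquad\partial_e\sigma=D^2G(\nabla u)\nabla v. \tag{2.3}
$$
This equation is uniformly parabolic where $v\ge\delta$. Nothing is assumed about $D^2G$ in $B_\delta$.

**Lemma 2.** *There is $\nu>0$ with the following property. If $2\delta\le b\le1$ and $|\{v<b\}\cap Q_1|\le\nu$, then $v\ge b-\delta$ in $Q_{1/2}$.*

*Proof.* For $i\ge0$ put
$$
b_i=b-\delta+2^{-i}\delta,\qquad r_i=\tfrac12+2^{-i-1},\qquad A_i=\{v<b_i\}\cap Q_{r_i}.
$$
Fix $i$. Choose a smooth $\eta:Q_2\to[0,1]$ that equals $1$ on $Q_{r_{i+1}}$, vanishes outside $Q_{r_i}$, and satisfies $|\nabla\eta|^2+|D^2\eta|+|\partial_t\eta|\le C4^i$. Define
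$$
\psi(s)=\min\{(b_i-s)_+,\ b_i-b_{i+1}\},\qquad\Psi(s)=\int_s^\infty\psi,\qquad w=\psi(v).
$$
Then $0\le w\le1$ and $\frac12w^2\le\Psi(v)\le2$. Both $w$ and $\Psi(v)$ vanish where $v\ge b_i$.

On $\{b_{i+1}<v<b_i\}$ we have $\nabla w=-\nabla v$ and $|\nabla u|\ge v>\delta$. Elsewhere $\nabla w=0$ a.e. Hence
$$-\partial_e\sigma\cdot\nabla w\ge L^{-1}|\nabla w|^2\quad\text{a.e.}$$
Multiplying (2.3) by $-w\eta^2$ and integrating in $x$ gives
$$
\frac d{dt}\int\Psi(v)\eta^2+\frac1L\int\eta^2|\nabla w|^2\le\int\Psi(v)\,\partial_t(\eta^2)+\int f\,\partial_e(w\eta^2)+\int w\,\partial_e\sigma\cdot\nabla(\eta^2).
$$
Only the last term involves the uncontrolled values of $D^2G$. We integrate it by parts and use $|\sigma|\le L$:
$$
\int w\,\partial_e\sigma\cdot\nabla(\eta^2)=-\int\sigma\cdot\partial_e\big(w\nabla(\eta^2)\big)\le C\int\big(2^i\eta|\nabla w|+w\,|D^2(\eta^2)|\big).
$$
All the integrands vanish a.e. outside $A_i$. Absorb the terms containing $\eta|\nabla w|$ by Young's inequality, integrate in time, and apply Hölder's inequality. This gives
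$$
\sup_t\int(w\eta)^2+\iint|\nabla(w\eta)|^2\le C4^i\iint_{A_i}(1+f^2)\le C4^i|A_i|^{1-2/q}.
$$
On $A_{i+1}$ we have $w\eta=2^{-i-1}\delta$. So (F1) yields $|A_{i+1}|^{n/(n+2)}\le C16^i|A_i|^{1-2/q}$, and therefore
$$
|A_{i+1}|\le C\,256^i|A_i|^{1+\alpha},\qquad1+\alpha=\frac{n+2}{n}\Big(1-\frac2q\Big).
$$
Here $\alpha>0$ because $q>n+2$. Choose $\nu$ with $C\nu^\alpha\le256^{-1/\alpha}$. Since $|A_0|\le\nu$, induction gives $|A_i|\le256^{-i/\alpha}\nu\to0$. As $v$ is continuous, $v\ge b-\delta$ in $Q_{1/2}$. ∎

**Proposition 3.** *There is $\rho=\rho(n,q,L,\delta)\in(0,1)$ such that (2.1) and (2.2) imply*
$$
\operatorname*{osc}_{Q_\rho}\partial_eu\le6\delta\qquad\text{for every unit vector }e.
$$

*Proof.* Fix $\theta\in(0,\frac12]$ with $2\theta^2|B_1|\le\nu/2$. We first find $\varepsilon\in(0,1]$ such that
$$
\|f\|_{L^q(Q_2)}\le\varepsilon\quad\Longrightarrow\quad\operatorname*{osc}_{Q_\theta}v\le\max\Big\{6\delta,\ \operatorname*{osc}_{Q_2}v-\varepsilon\Big\}. \tag{2.4}
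$$
We may assume $\operatorname{osc}_{Q_2}v>6\delta$. Replacing $e$ by $-e$ if necessary, we have $m:=\sup_{Q_2}v>3\delta$. Put $b=m-\delta$.

*Case 1: $|\{v<b\}\cap Q_1|\le\nu$.* Lemma 2 gives $m-2\delta\le v\le m$ in $Q_{1/2}$, so (2.4) holds.

*Case 2: $|\{v<b\}\cap Q_1|>\nu$.* By the choice of $\theta$, the set $\{v<b\}$ has measure at least $\nu/2$ in $B_1\times(-1,-2\theta^2)$.

Fix a smooth convex function $\phi$, depending only on $\delta$, that is constant on $(-\infty,\delta]$ and satisfies $\phi(s)=s$ for $s\ge2\delta$. Then $0\le\phi'\le1$ and $\phi(s)\ge s$. So $h=m-\phi(v)$ satisfies
$$
0\le h\le m-v\ \text{ in }Q_2,\qquad h\ge\delta\ \text{ on }\{v<b\}.
$$
Let $a=D^2G(\nabla u)$ where $v>\delta$, and $a=I$ elsewhere. Then $L^{-1}I\le a\le LI$ and $a\nabla h=-\phi'(v)\partial_e\sigma$ throughout $Q_2$. By (2.3) and Young's inequality,
$$
\begin{aligned}
\partial_th-\operatorname{div}(a\nabla h)&=\phi''(v)\big(a\nabla v\cdot\nabla v+f\,\partial_ev\big)-\partial_e\big(\phi'(v)f\big)\\
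&\ge-Cf^2-\partial_e\big(\phi'(v)f\big).
\end{aligned}
$$
If $\|f\|_{L^q(Q_2)}\le\varepsilon\le1$, then (F2) gives
$$
\frac{\delta\nu}2\le\iint_{B_1\times(-1,-2\theta^2)}h\le C_1\Big(m-\sup_{Q_\theta}v+\varepsilon\Big),
$$
with $C_1$ independent of $\varepsilon$. For $\varepsilon=\min\{1,\delta\nu/(4C_1)\}$ we obtain $\sup_{Q_\theta}v\le m-\varepsilon$. This proves (2.4).

*Iteration.* For $r\le1$ the function $u(rx,r^2t)/r$ satisfies (2.2) with the same $G$. Its right-hand side has $L^q(Q_2)$ norm at most $Lr^{1-(n+2)/q}$. Choose $r_0\le\frac12$ so that this is at most $\varepsilon$ for $r\le r_0$. Then
$$
\operatorname*{osc}_{Q_{\theta r}}v\le\max\Big\{6\delta,\ \operatorname*{osc}_{Q_{2r}}v-\varepsilon\Big\}\qquad(0<r\le r_0).
$$
Since $\operatorname{osc}_{Q_2}v\le2$, we may take $\rho=2r_0(\theta/2)^{\lceil2/\varepsilon\rceil}$. ∎

## 3. Approximation

We return to the setting of Theorem 1. Write $E^*(y)=\sup_\xi\,(y\cdot\xi-E(\xi))$ for the convex conjugate. Integrating (H) along rays, and using that $E$ is locally Lipschitz, we get
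$$
c|\xi|^p-C\le E(\xi)\le C(1+|\xi|^p),\qquad|y|\le C(1+|\xi|^{p-1})\ \text{ for }y\in\partial E(\xi). \tag{3.1}
$$
Consequently $E^*$ is continuous and $|E^*(y)|\le C(1+|y|^{p'})$.

For integers $j\ge2$ put $\mu_j(s)=\min\{s,j\}^{p-2}$. Then $\mu_j(1)=1$, and for all $\lambda,s>0$,
$$
\mu_j(\lambda s)/\mu_j(s)\ \text{ lies between }1\text{ and }\lambda^{p-2}. \tag{3.2}
$$
In particular $M\mu_j(M)\ge1$ for $M\ge1$.

**Lemma 4.** *There are $E_j\in C^\infty(\mathbb R^n)$, $j\ge2$, with the following properties.*

*(a) $c_jI\le D^2E_j\le C_jI$ on $\mathbb R^n$ for some positive constants $c_j,C_j$.*

*(b) For each $\delta\in(0,1)$ there is $L_\delta$ such that, for all $j\ge2/\delta$ and $M\ge1$, the function*
$$G(\xi)=\frac{E_j(M\xi)}{M^2\mu_j(M)}$$
*satisfies (2.1) with $L=L_\delta$.*

*(c) $E_j\to E$ locally uniformly, and on any bounded set $E_j^*\le E^*$ for all large $j$.*

*Proof.* Take $\chi\in C_c^\infty(B_3)$ with $\chi=1$ on $B_2$, and put
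$$
H_j(\xi)=\chi(\xi/j)E(\xi)+Kj^{p-2}(|\xi|-j)_+^2 .
$$
The Hessian of $(|\xi|-j)_+^2$ lies between $0$ and $2I$, and it is at least $I$ for $|\xi|\ge2j$. For $|\xi|\ge2j$, the Hessian of the first term has norm at most $C_0j^{p-2}$, by (H) and (3.1). Take $K=C_0+1$. Then $H_j$ is convex, $H_j=E$ on $B_j$, and
$$D^2H_j(\xi)\asymp_\delta\mu_j(|\xi|)I\qquad\text{for a.e. }|\xi|\ge\delta.$$
Here $\asymp_\delta$ denotes two-sided bounds whose constants may depend on $\delta$ but not on $j$.

Let $E_j$ be the convolution of $H_j$ with an even nonnegative mollifier supported in $B_{1/j}$. By (3.2),
$$
D^2E_j(\xi)\asymp_\delta\mu_j(|\xi|)I\qquad\text{for }|\xi|\ge\delta\ge2/j. \tag{3.3}
$$

(a) For $|\xi|\ge1$ use (3.3). The distributional Hessian of $H_j$ is nonnegative, and away from the origin it is a positive definite function. Hence $D^2E_j>0$ everywhere, and compactness gives the bounds on $\overline{B_1}$.

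(b) We have $D^2G(\xi)=D^2E_j(M\xi)/\mu_j(M)$, so the Hessian bounds follow from (3.2) and (3.3). On $B_1$, $|\nabla E_j|$ is at most the Lipschitz constant of $E$ on $B_2$. Thus, by (3.3) with $\delta=1$ and by (3.2),
$$
\sup_{B_M}|\nabla E_j|\le C+C\int_1^M\mu_j(s)\,ds\le C+CM\mu_j(M)\int_0^1(1+\lambda^{p-2})\,d\lambda\le CM\mu_j(M).
$$
This is the required bound for $\nabla G$.

(c) The convergence holds because $H_j=E$ on $B_j$. For $y$ in a bounded set, (3.1) shows that $y\cdot\xi-E(\xi)$ attains its maximum in a fixed ball $B_R$. For $j>R$, a maximum point is a local, hence global, maximum point of the concave function $y\cdot\xi-H_j(\xi)$. So $H_j^*(y)=E^*(y)$. Finally $E_j\ge H_j$ by Jensen's inequality, whence $E_j^*\le H_j^*$. ∎

**Lemma 5.** *Let $u$ be as in Theorem 1, and let $Q=B\times(t_1,t_2)\Subset\Omega_T$ with $B$ a ball. There are integers $j_k\to\infty$, functions $u_k,f_k\in C^\infty(Q)$ and a constant $N$ such that $u_k\to u$ in $L^2(Q)$ and*
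$$
\partial_tu_k-\operatorname{div}\nabla E_{j_k}(\nabla u_k)=f_k,\qquad\|f_k\|_{L^q(Q)}+\sup_t\|u_k(t)\|_{L^2(B)}\le N .
$$

*Proof.* Let $U_k,\Sigma_k,f_k\in C^\infty(\overline Q)$ be the space-time mollifications of $u,\sigma,f$ at scales tending to zero. Then
$$\partial_tU_k-\operatorname{div}\Sigma_k=f_k.$$
The norms $\|f_k\|_{L^q(Q)}$ and $\sup_t\|U_k(t)\|_{L^2(B)}$ are bounded. Moreover $U_k\to u$ in $L^2(Q)$, $\nabla U_k\to\nabla u$ in $L^p(Q)$, and $\Sigma_k\to\sigma$ in $L^{p'}(Q)$. By the growth of $E$ and $E^*$ and Vitali's theorem,
$$
\Gamma_k:=E(\nabla U_k)+E^*(\Sigma_k)-\Sigma_k\cdot\nabla U_k\ \longrightarrow\ E(\nabla u)+E^*(\sigma)-\sigma\cdot\nabla u\quad\text{in }L^1(Q).
$$
The limit is zero, because $\sigma\in\partial E(\nabla u)$ is the equality case of Fenchel's inequality.

For fixed $k$, the fields $\nabla U_k$ and $\Sigma_k$ are bounded. By Lemma 4(c) we can choose $j=j_k>k$ such that
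$$
E_j(\nabla U_k)\le E(\nabla U_k)+\tfrac1k,\qquad E_j^*(\Sigma_k)\le E^*(\Sigma_k)\qquad\text{in }Q.
$$
Let $u_k$ be the solution given by (F3) with $G=E_j$, $U=U_k$ and $F=f_k$. Subtract the equations for $u_k$ and $U_k$, and test with $u_k-U_k$. By the convexity of $E_j$ and the definition of $E_j^*$, for a.e. $t$,
$$
\begin{aligned}
\frac12\frac d{dt}\int_B(u_k-U_k)^2&=\int_B\big(\nabla E_j(\nabla u_k)-\Sigma_k\big)\cdot(\nabla U_k-\nabla u_k)\\
&\le\int_B\Big(E_j(\nabla U_k)+\big[\Sigma_k\cdot\nabla u_k-E_j(\nabla u_k)\big]-\Sigma_k\cdot\nabla U_k\Big)\\
&\le\int_B\big(E_j(\nabla U_k)+E_j^*(\Sigma_k)-\Sigma_k\cdot\nabla U_k\big)\le\int_B\big(\Gamma_k+\tfrac1k\big).
\end{aligned}
$$
Since $u_k(t_1)=U_k(t_1)$, we conclude that $\sup_t\|u_k(t)-U_k(t)\|_{L^2(B)}\to0$. The lemma follows. ∎

## 4. Proof of Theorem 1

Take $Q$, $u_k$, $j_k$ and $N$ as in Lemma 5. Discarding finitely many terms, we may assume $j_k\ge48$. We show that the gradients $\nabla u_k$ are uniformly bounded and equicontinuous on compact subsets of $Q$.

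### Step 1. Scaling

For $M\ge1$, $r>0$ and $z=(x,t)$, write $\mu=\mu_{j_k}(M)$ and
$$
P_r(z)=B_r(x)\times(t-r^2/\mu,\ t].
$$
We claim that for each $\delta\in(0,1)$ there is $\rho_\delta\in(0,1)$, independent of $k,M,r,z$, with the following property. If $j_k\ge2/\delta$, $r\le1$ and $P_{2r}(z)\Subset Q$, then
$$
\sup_{P_{2r}(z)}|\nabla u_k|\le M\quad\Longrightarrow\quad\operatorname*{osc}_{P_{\rho_\delta r}(z)}\partial_eu_k\le6\delta M\ \text{ for all unit vectors }e. \tag{4.1}
$$
Indeed, put
$$\tilde u(y,s)=\frac{u_k(x+ry,\ t+r^2s/\mu)}{Mr}.$$
Then $|\nabla\tilde u|\le1$ in $Q_2$, and $\partial_s\tilde u-\operatorname{div}\nabla G(\nabla\tilde u)=\tilde f$. Here $G$ is the function in Lemma 4(b), and $\tilde f(y,s)=\frac r{M\mu}f_k(x+ry,t+r^2s/\mu)$. Since $M\mu\ge1$,
$$
\|\tilde f\|_{L^q(Q_2)}\le r^{1-(n+2)/q}\,M^{-1/q}\,(M\mu)^{1/q-1}N\le N .
$$
So (4.1) is Proposition 3 with $L=\max\{L_\delta,N\}$.

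### Step 2. The gradient bound

Put $\beta=(2-p)_+/2$. The hypothesis $p>2n/(n+2)$ says exactly that $\beta<2/(n+2)$. Fix $\gamma$ with $\beta<\gamma<2/(n+2)$, and put $R(M)=2M^{\beta-\gamma}$.

We claim that there is $M_0\ge1$, independent of $k$ and $z$, such that for $M\ge M_0$ and $Q_{R(M)}(z)\Subset Q$,
$$
|\nabla u_k(z)|\ge M/2\quad\Longrightarrow\quad\sup_{Q_{R(M)}(z)}|\nabla u_k|>M. \tag{4.2}
$$
Suppose the implication fails for some $M\ge1$, and let $r=M^{-\gamma}$. By (3.2) we have $\mu\ge M^{-2\beta}$, so $P_{2r}(z)\subset Q_{R(M)}(z)$. Apply (4.1) with $\delta=1/24$ and $e=\nabla u_k(z)/|\nabla u_k(z)|$. With $\rho=\rho_{1/24}$, it gives $\partial_eu_k(\cdot,t)\ge M/4$ on $B_{\rho r}(x)$. Hence
$$
u_k\big(y+\tfrac12\rho re,\ t\big)-u_k(y,t)\ge\tfrac18M\rho r\qquad\text{for }y\in B_{\rho r/2}(x).
$$
Taking $L^2$ norms in $y$, we obtain
$$
2N\ge cMr^{(n+2)/2}=cM^{1-\gamma(n+2)/2},\qquad c=c(n,\rho)>0 .
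$$
The exponent of $M$ is positive, so this is impossible for large $M$. This proves (4.2).

Now let $Q_d(z_0)\Subset Q$. Since $\gamma>\beta$, we can choose $M=M(d)\ge M_0$, independent of $k$ and $z_0$, with
$$\sum_{i\ge0}R(2^iM)\le d.$$
Suppose $|\nabla u_k(z_0)|\ge M/2$. Applying (4.2) with $M,2M,4M,\dots$ produces points
$$
z_{i+1}\in Q_{R(2^iM)}(z_i)\subset Q_d(z_0),\qquad|\nabla u_k(z_{i+1})|>2^iM .
$$
This is impossible, because the smooth function $\nabla u_k$ is bounded on $Q_d(z_0)$. Thus $|\nabla u_k(z_0)|<M(d)/2$ for every $k$. So the gradients are uniformly bounded on compact subsets of $Q$.

### Step 3. Equicontinuity

Let $\mathcal K\subset Q$ be compact. Choose $d>0$ with $\bigcup_{z\in\mathcal K}Q_d(z)\Subset Q$. By Step 2 there is $M\ge1$ that bounds every $|\nabla u_k|$ on this union. The numbers $\mu_{j_k}(M)$ lie between $1$ and $M^{p-2}$. We can therefore fix $r\le1$ such that $P_{2r}(z)\subset Q_d(z)$ for all $k$ and $z$.

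Given $\delta\in(0,1)$, choose $s>0$ such that $Q_s(z)\subset P_{\rho_\delta r}(z)$ for all $k$ and $z$. Let $z=(x,t)$ and $z'=(x',t')$ be points of $\mathcal K$ with $|x-x'|<s$ and $0\le t-t'<s^2$. Then $z'\in Q_s(z)$, and (4.1) gives
$$
|\nabla u_k(z)-\nabla u_k(z')|\le6\delta M\qquad\text{whenever }j_k\ge2/\delta .
$$
Each of the finitely many remaining $\nabla u_k$ is uniformly continuous on $\mathcal K$. Since $\delta$ is arbitrary, $(\nabla u_k)$ is equicontinuous on $\mathcal K$.

By the Arzelà–Ascoli theorem, a subsequence of $(\nabla u_k)$ converges locally uniformly in $Q$ to a continuous field. This field equals $\nabla u$ a.e., because $u_k\to u$ in $L^2(Q)$. As $Q\Subset\Omega_T$ was arbitrary, Theorem 1 is proved. ∎

## 5. Two remarks

**Small exponents.** Apart from ensuring $p>1$, the hypothesis $p>2n/(n+2)$ was used only to choose $\gamma$. If $u$ and $f$ are locally bounded, the conclusion holds for every $p>1$; compare [T2, T3]. In that case the maximum principle bounds the $u_k$ uniformly. In Step 2 we then have $M\rho r/8\le2\sup|u_k|$, so any $\gamma\in(\beta,1)$ works.

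**Truncated gradients.** The local Hölder continuity of $(|\nabla u|-\delta)_+\nabla u/|\nabla u|$, an intermediate step in [T1], follows from Theorem 1. Near a zero of $\nabla u$ this field vanishes identically. Near any other point, continuity of $\nabla u$ makes the equation uniformly parabolic, and the De Giorgi–Nash theorem applies to the spatial difference quotients of $u$.
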